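\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\K}{\mathbb K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\T}{\mathrm T}
\newcommand{\Wloc}{L_W}
\newcommand{\weight}{\mu_W}
\newcommand{\slope}{\mathrm{sl}}
\newcommand{\out}{\partial^{\mathrm{out}}}
\newcommand{\dchi}{\,\mathrm d\chi}
\newcommand{\Wr}{\mathrm{Wr}}
\renewcommand{\div}{\mathrm{div}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}

\title{Tropical Weierstrass weights as Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H55, 14T20, 05C22}

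\begin{document}

\begin{abstract}
Amini, Gierczak and Richman proved that the weights of the components of the
Weierstrass locus of a divisor of degree $d$ and rank $r$ on a metric graph of
genus $g$ add up to $d-r+rg$. We give a short proof that uses only the
definitions. The weight of a component turns out to be the integral, with
respect to Euler characteristic, of the maximum order of vanishing minus $r$.
The theorem then follows by integrating this function over the whole graph.

The same proof applies to incomplete linear series and to augmented metric
graphs. We also shorten the comparison with Weierstrass points on algebraic
curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}

A linear series of degree $d$ and rank $r$ on a compact Riemann surface of genus
$g$ has $(r+1)(d-r+rg)$ ramification points, counted with weights. On a metric
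graph the analogous points can fill entire segments, and Baker asked, for the
canonical divisor, whether such a count survives~\cite[Rem.~4.14]{Bak08}. Amini,
Gierczak and Richman~\cite{AGR26} showed that it does, once weights are attached
to connected components instead of points. Their weight is defined by slopes on
the boundary of the component, whereas the classical weight is defined by orders
of vanishing. This suggests the following question.

\begin{question}\label{q:main}
Can the weight of a component be computed from the orders of vanishing at its
points?
\end{question}

We show that it can, by a formula that reduces their theorem to one double count.

\subsection{The total weight}

Let $\Gamma$ be a metric graph of genus $g$, and let $D$ be a divisor on $\Gamma$
of degree $d$ and rank $r\geq0$. (Notation is collected in
Section~\ref{sec:notation}.) For a point $x$ and a tangent direction $\nu$, the
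\emph{maximum order of vanishing} and the \emph{minimum slope} are
\[
 m(x)\coloneqq\max_{E\in|D|}E(x)
 \qquad\text{and}\qquad
 s_0^\nu\coloneqq\min_{f\in\Rat(D)}\slope_\nu f .
\]
The definition of rank, applied to the divisor $r\,(x)$, gives $m(x)\geq r$.

\begin{defi}[{\cite[Def.~1.2 and~1.4]{AGR26}}]
The \emph{Weierstrass locus} of $D$ is
$\Wloc(D)\coloneqq\{x\in\Gamma\mid m(x)>r\}$. The \emph{weight} of a component of
$\Wloc(D)$, and more generally of a closed connected set $A\subseteq\Gamma$, is
\[
 \weight(A)\coloneqq\deg(D|_A)+(g(A)-1)\,r-\sum_{\nu\in\out A}s_0^\nu .
\]
\end{defi}

Here is the theorem that we reprove.

\begin{thm}[{Total weight, \cite[Thm.~1.5]{AGR26}}]\label{thm:total}
The locus $\Wloc(D)$ is closed and has finitely many connected components, and
their weights add up to $d-r+rg$. In particular, when $\Wloc(D)$ is finite, the
divisor $\sum_{x\in\Wloc(D)}\weight(\{x\})\,(x)$ has degree $d-r+rg$.
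\end{thm}

Suppose that a function $w$ on $\Gamma$ takes a constant value $w(e)$ on the
interior of each edge $e$ of some model. Its \emph{Euler integral} over a
subgraph $A$ of that model is the finite sum
\[
 \int_A w\dchi\coloneqq\sum_{\text{vertices }v\text{ of }A}w(v)
 \;-\sum_{\text{edges }e\text{ of }A}w(e).
\]
Subdividing an edge does not change this number. For $w=1$ it is the Euler
characteristic $\chi(A)$, which equals $1-g(A)$ when $A$ is connected. Our answer
to Question~\ref{q:main} is the following.

\begin{thm}[Weights as Euler integrals]\label{thm:euler}
The function $m$ is constant on the interior of each edge of a suitable model.
For every closed connected set $A\subseteq\Gamma$,
\[
 \weight(A)=\int_A(m-r)\dchi .
\]
\end{thm}

The integrand vanishes outside $\Wloc(D)$. So the weights of the components add
up to $\weight(\Gamma)$, which is $d+(g-1)r$ by definition. Both theorems are
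proved in full in Sections~\ref{sec:slopes} and~\ref{sec:proofs}, with no appeal
to outside results.

\subsection{Consequences and extensions}

The positivity of the weights, their invariance under linear equivalence, and the
presence of a Weierstrass point on every cycle when $r\geq1$ are proved in
\cite{AGR26} by separate arguments. They all follow from the same formula. So does
a description of the weights in terms of effective loci in the Picard group
(Corollary~\ref{cor:layers}), which addresses \cite[Question~3.13]{AGR26}.

The rank enters our proof only through the inequality $m\geq r$, and the proof
carries over to closed semimodules on augmented metric graphs
(Theorem~\ref{thm:general}). For completeness we also derive, from the
non-Archimedean slope formula, the theorem of~\cite{AGR26} that exactly
$(r+1)\weight(C)$ algebraic Weierstrass points tropicalize to a component $C$
(Theorem~\ref{thm:comparison}).

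\subsection{Previous work}

Weierstrass points on metric graphs go back to Baker~\cite{Bak08}.
Amini~\cite{Ami13} studied them through the variation of the $x$-reduced divisor,
whose coefficient at $x$ is $m(x)$. Richman~\cite{Ric24} counted them for generic
divisor classes, and Robayo Bargans~\cite{Rob25} counted, on generic graphs, those
that come from admissible covers. The weights of~\cite{AGR26} are used in recent
work of Luo~\cite[\S4.2]{Luo26}.

The only earlier proof of Theorem~\ref{thm:total} that we know is the original
one. It rests on a structure theorem: outside $\Wloc(D)$, the slopes of $\Rat(D)$
in any direction are $r+1$ consecutive integers \cite[Thm.~2.2]{AGR26}. That
theorem is deduced from the finite generation of $\Rat(D)$, due to Haase, Musiker
and Yu~\cite{HMY12}, from a lower bound on the number of slopes, and from
properties of reduced divisors. The topology of $\Wloc(D)$ is obtained separately,
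from the continuity theorem of~\cite{Ami13} or from the polyhedral structure of
effective loci. The three terms of the weight are then summed one at a time, with
the help of the canonical divisor. Our proof uses none of these results.

We do owe several ingredients to~\cite{AGR26}. Lemma~\ref{lem:order} is their
Lemma~2.5(b), proved here with a finite minimum in place of the reduced divisor.
Lemma~\ref{lem:model} is a form of their Remark~2.3, where the proof for closed
semimodules is omitted. They also pair the two minimum slopes of an edge, for
edges outside $\Wloc(D)$. The new point is to make this pairing on \emph{every}
edge and to recognize the result as $-m(e)$. There is then no need to know which
other slopes occur, or to treat the locus and its complement differently.

The boundedness of slopes and the compactness of $|D|$ are well
known~\cite{GK08,HMY12}, and we reprove what we need of them. Integration with
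respect to Euler characteristic was developed by Viro~\cite{Vir88} and
Schapira~\cite{Sch91}; we use only its definition. Section~\ref{sec:algebraic}
follows the Wronskian method of \cite{Ami14} and \cite[\S5]{AGR26}, with a
shorter local computation.

\subsection{Organization of the text}

Section~\ref{sec:slopes} contains three lemmas on slopes. Section~\ref{sec:weights}
proves the two theorems above and draws their consequences.
Section~\ref{sec:general} treats semimodules and augmented graphs,
Section~\ref{sec:algebraic} treats algebraic curves, and
Section~\ref{sec:example} works out an example.

\subsection{Basic notation}\label{sec:notation}

Metric graphs are compact, connected and not reduced to a point. Models are
finite and have no loops. A \emph{subgraph} is a union of vertices and closed
edges of some model. A closed connected set meets each edge in at most two
intervals, so it is a subgraph; its first Betti number is denoted by $g(A)$. We
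write $\T_x$ for the set of tangent directions at $x$, and $\out A$ for the set of
directions that are based in a subgraph $A$ and leave it.

A \emph{rational function} $f$ is continuous and piecewise affine with integer
slopes. Its slope along $\nu$ is $\slope_\nu f$, and
$\div(f)(x)\coloneqq-\sum_{\nu\in\T_x}\slope_\nu f$. We put
\[
 \Rat(D)\coloneqq\{f\mid D+\div(f)\geq0\},\qquad
 |D|\coloneqq\{D+\div(f)\mid f\in\Rat(D)\}.
\]
The \emph{rank} of $D$ is the largest $r$ such that every effective divisor of
degree $r$ is dominated by a member of $|D|$. Finally,
$\deg(D|_A)\coloneqq\sum_{x\in A}D(x)$. The slopes at the two ends of a segment on
which $f$ is affine cancel, so for every subgraph $A$,
\begin{equation}\label{eq:stokes}
 \deg\bigl((D+\div(f))|_A\bigr)=\deg(D|_A)-\sum_{\nu\in\out A}\slope_\nu f .
\end{equation}

\section{Minimum slopes}\label{sec:slopes}

We first check that the minimum slopes exist. Let $N\coloneqq\sum_x|D(x)|$.

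\begin{lemma}\label{lem:bound}
The slopes of every $f\in\Rat(D)$ lie in $[-N,N]$.
\end{lemma}

\begin{proof}
Let $y$ be an interior point of a segment on which $f$ has slope $s>0$, and let
$A=\{f\leq f(y)\}$. The slopes of $f$ along $\out A$ are positive, and $s$ is one
of them. By~\eqref{eq:stokes}, their sum is at most $\deg(D|_A)\leq N$.
\end{proof}

\begin{lemma}\label{lem:order}
For every $x\in\Gamma$, we have $m(x)=D(x)-\sum_{\nu\in\T_x}s_0^\nu$.
\end{lemma}

\begin{proof}
The inequality $\leq$ is clear. For each $\nu\in\T_x$, choose $f_\nu\in\Rat(D)$
with $f_\nu(x)=0$ and $\slope_\nu f_\nu=s_0^\nu$, and let $f=\min_\nu f_\nu$. At
any point of $\Gamma$, the function $f$ agrees with some $f_\nu$ and its outgoing
slopes are at most those of that $f_\nu$. Hence $f\in\Rat(D)$, and $f$ has all the
minimum slopes at $x$ at once.
\end{proof}

Call a model \emph{adapted} if its vertices include the support of $D$ and if, on
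each oriented edge $uv$, the minimum slope in the direction of $v$ is the same at
all points of $[u,v)$. A refinement of an adapted model is adapted.

\begin{lemma}\label{lem:model}
An adapted model exists.
\end{lemma}

\begin{proof}
Start from any model whose vertices include the support of $D$. A function
$f\in\Rat(D)$ is concave on each oriented edge $e\cong[0,\ell]$. For an integer
$k$, let $t_{e,k}(f)\in[0,\ell]$ be the length of the initial segment of $e$ on
which the slope of $f$ exceeds $k$. By Lemma~\ref{lem:bound},
\[
 f(t)=f(0)-Nt+\sum_{k=-N}^{N-1}\min\{t,\,t_{e,k}(f)\}\qquad\text{on }e .
\]

We claim that each $t_{e,k}$ attains its minimum on $\Rat(D)$. Take a minimizing
sequence $(f_n)$ vanishing at a fixed point. Pass to a subsequence along which the
values at the vertices and all the lengths $t_{e',k'}(f_n)$ converge. By the
displayed formula, $f_n$ converges uniformly to a rational function $f$ that is
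concave on each edge and has the limiting lengths. A length that is positive for
$f$ is positive for $f_n$ when $n$ is large. So the outgoing slopes of $f$ at the
vertices are at most those of such an $f_n$. Thus $f\in\Rat(D)$, which proves the
claim.

It follows that the minimum slope at $t\in[0,\ell)$ in the direction of $e$ is at
most $k$ if and only if $t\geq\min t_{e,k}$. Adding the finitely many points
$\min t_{e,k}\in e$ to the vertex set gives an adapted model.
\end{proof}

\section{Weierstrass weights}\label{sec:weights}

\subsection{Proofs of Theorems~\ref{thm:euler} and~\ref{thm:total}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Take an adapted model of which $A$ is a subgraph. Let $e$ be an edge, and let
$\nu,\bar\nu$ be the directions pointing into $e$ at its two ends. At an interior
point of $e$, the divisor $D$ vanishes and the two minimum slopes are $s_0^\nu$
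and $s_0^{\bar\nu}$. By Lemma~\ref{lem:order}, $m$ is constant on the interior of
$e$, with value
\begin{equation}\label{eq:edge}
 m(e)=-s_0^\nu-s_0^{\bar\nu}.
\end{equation}
Now sum Lemma~\ref{lem:order} over the vertices of $A$, and
subtract~\eqref{eq:edge} for each edge of $A$. The directions pointing into edges
of $A$ cancel, which leaves
\begin{equation}\label{eq:count}
 \int_A m\dchi=\deg(D|_A)-\sum_{\nu\in\out A}s_0^\nu .
\end{equation}
Subtracting $\int_A r\dchi=(1-g(A))\,r$ gives the theorem.
\end{proof}

By~\eqref{eq:stokes}, the right-hand side of~\eqref{eq:count} is at least
$\deg(E|_A)$ for every $E\in|D|$. Therefore
\begin{equation}\label{eq:max}
 \int_A m\dchi\geq m(x)\qquad\text{for all }x\in A .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
For an edge $e=uv$ of an adapted model, \eqref{eq:max} gives
$m(u)+m(v)-m(e)\geq m(u)$, that is, $m(v)\geq m(e)$. So each set $\{m\geq k\}$,
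and in particular $\Wloc(D)$, is a subgraph of this model. Since $m-r$ vanishes
outside $\Wloc(D)$, summing Theorem~\ref{thm:euler} over the components $C$ gives
\[
 \sum_C\weight(C)=\int_\Gamma(m-r)\dchi=\weight(\Gamma)=d-r+rg. \qedhere
\]
\end{proof}

\subsection{Consequences}

The next corollary recovers Proposition~3.1 and Theorems~3.10, 3.7 and~1.6
of~\cite{AGR26}, in this order.

\begin{cor}\label{cor:basic}
The following statements hold.
\begin{enumerate}
 \item[(a)] The weights depend only on the linear equivalence class of $D$.
 \item[(b)] If a closed connected set $A$ meets $\Wloc(D)$ in a union of
 components, then $\weight(A)$ is the sum of their weights.
 \item[(c)] Every component $C$ of $\Wloc(D)$ satisfies $\weight(C)>r\,g(C)\geq0$.
 \item[(d)] If $r\geq1$, then no cycle of $\Gamma$ avoids $\Wloc(D)$.
\end{enumerate}
\end{cor}

\begin{proof}
The function $m-r$ depends only on $|D|$ and vanishes outside $\Wloc(D)$, which
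gives (a) and~(b). For (c), inequality~\eqref{eq:max} gives
$\weight(C)>r-r\chi(C)=r\,g(C)$. If a cycle $A$ avoids $\Wloc(D)$, then
$\int_A m\dchi=r\chi(A)=0$, and~\eqref{eq:max} forces $r=0$.
\end{proof}

Let $L_k\coloneqq\{m\geq k\}$. This is the preimage of the locus of effective
classes under the map $\Gamma\to\Pic^{d-k}(\Gamma)$, $x\mapsto[D-k\,(x)]$.
Question~3.13 of~\cite{AGR26} asks whether this description of
$\Wloc(D)=L_{r+1}$ can be made to yield the weights. It can, if one uses all
$k>r$ together.

\begin{cor}\label{cor:layers}
For every component $C$ of $\Wloc(D)$,
\[
 \weight(C)=\sum_{k=r+1}^{d}\chi(C\cap L_k).
\]
Moreover, $d=\sum_{k=1}^d\chi(L_k)$.
\end{cor}

\begin{proof}
The function $m-r$ is the sum of the indicator functions of the subgraphs
$L_{r+1},\dots,L_d$, and $m$ is the sum of those of $L_1,\dots,L_d$. Apply
Theorem~\ref{thm:euler} to $C$, and~\eqref{eq:count} to $\Gamma$.
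\end{proof}

\section{Generalizations}\label{sec:general}

Let $M\subseteq\Rat(D)$ be a \emph{closed semimodule}: a nonempty subset that is
stable under pairwise minima and addition of constants, and closed in $\Rat(D)$
for uniform convergence. From now on $m$ and $s_0^\nu$ are defined with $M$ in
place of $\Rat(D)$, and $\{D+\div(f)\mid f\in M\}$ in place of $|D|$. The same
substitution defines the \emph{divisorial rank} of $M$, which is at most $\min m$.

Let $\g\colon\Gamma\to\mathbb Z_{\geq0}$ be a finitely supported genus function,
and put $g(A,\g)\coloneqq g(A)+\sum_{x\in A}\g(x)$. Fix any integer $r$ with
$0\leq r\leq\min m$, and define
\begin{gather*}
 w\coloneqq m+(\g-1)\,r,\qquad \Wloc(M,\g)\coloneqq\{w>0\},\\
 \weight(A;M,\g)\coloneqq\deg(D|_A)+(g(A,\g)-1)\,r-\sum_{\nu\in\out A}s_0^\nu .
\end{gather*}
A closed connected set is called \emph{measurable} if it meets $\Wloc(M,\g)$ in a
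union of components.

\begin{thm}\label{thm:general}
The locus $\Wloc(M,\g)$ is a subgraph, and $\weight(A;M,\g)=\int_A w\dchi$ for
every closed connected set $A$. If $A$ is measurable, this number is the sum of
the weights of the components contained in $A$. In particular, the total weight
is $d-r+r\,g(\Gamma,\g)$.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:order} and~\ref{lem:model} hold for $M$, because the minimum formed
in the first and the limit formed in the second belong to $M$. Hence so do
\eqref{eq:edge}, \eqref{eq:count} and~\eqref{eq:max}. Take an adapted model whose
vertices include the support of $\g$. Adding
$\int_A(\g-1)\,r\dchi=(g(A,\g)-1)\,r$ to~\eqref{eq:count} gives the integral
formula. If $v$ is an end of an edge $e$, then $w(v)\geq m(v)-r\geq m(e)-r=w(e)$,
so $\Wloc(M,\g)$ is a subgraph. The rest follows because $w$ vanishes outside it.
\end{proof}

When $r$ is the divisorial rank, this contains \cite[Thm.~4.12]{AGR26}. The choice
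$r=\min m$ gives the modified count described in \cite[\S7.4]{AGR26} for graphs
all of whose points are Weierstrass.

\section{Tropical versus algebraic weights}\label{sec:algebraic}

\subsection{Setting and statement}

Let $X$ be a smooth proper connected curve over an algebraically closed field
$\K$ that is complete for a nontrivial non-Archimedean absolute value. Fix a
semistable model of $X$, with skeleton $(\Gamma,\g)$ and retraction
$\tau\colon X^{\mathrm{an}}\to\Gamma$. Let $\cD$ be a divisor on $X$, let
$D=\tau_*\cD$, and let $H\subseteq H^0(X,\mathcal O(\cD))\subseteq\K(X)$ be a
subspace with basis $f_0,\dots,f_r$. Put $n=r(r+1)/2$.

The Wronskian is the rational section of $\omega_X^{\otimes n}$ given by
\[
 \Wr=\det\bigl(\partial^{(j)}f_i\bigr)_{0\leq i,j\leq r}\,(\mathrm dT)^n,
\]
where $T$ is a local coordinate and $\partial^{(j)}$ is the Hasse derivative,
$\partial^{(j)}T^k=\binom kjT^{k-j}$. It does not depend on $T$. A change of basis
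multiplies it by a nonzero constant, and multiplying every $f_i$ by a function $h$
multiplies it by $h^{r+1}$; see~\cite[\S1]{SV86}. We assume that $\Wr\neq0$. This
means that the orders of vanishing of $H$ at a general point are $0,\dots,r$, as
is always the case in characteristic zero. The Weierstrass divisor of $H$ is
$\cW=(r+1)\cD+\div(\Wr)$.

We use the slope formula of Katz, Rabinoff and Zureick-Brown
\cite[Thm.~2.6 and \S2.4]{KRZ16}, in the following form. The relative dualizing
sheaf of the model defines a metric $\|\cdot\|$ on each $\omega_X^{\otimes q}$. For
a nonzero rational section $\alpha$ of this bundle, $-\log\|\alpha\|$ is a rational
function on $\Gamma$, and
\begin{equation}\label{eq:slopeformula}
 \tau_*\div(\alpha)=qK+\div(-\log\|\alpha\|),
 \qquad K(x)\coloneqq\val(x)-2+2\g(x).
\end{equation}
The preimage of an oriented open edge of the dual graph is an annulus. It has a
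coordinate $T$ such that $-\log|T|$ has slope $1$ along the edge and
$\|\mathrm dT/T\|=1$. The case $q=0$ of~\eqref{eq:slopeformula} shows that
$-\log|f|\in\Rat(D)$ for every nonzero $f\in H$.

\begin{thm}[{\cite[Thm.~1.7, Thm.~6.7 and Rem.~6.8]{AGR26}}]\label{thm:comparison}
Let $M\subseteq\Rat(D)$ be a closed semimodule of divisorial rank $r$ that contains
$-\log|f|$ for every nonzero $f\in H$; for instance, $M=\Rat(D)$ if $D$ has rank
$r$. Then every measurable closed connected set $A$ satisfies
\[
 \deg\bigl((\tau_*\cW)|_A\bigr)=(r+1)\,\weight(A;M,\g).
\]
In particular, if $\Wloc(M,\g)$ is finite, then $\tau_*\cW=(r+1)\sum_xw(x)\,(x)$.
\end{thm}

\subsection{The Wronskian on an edge}

Take a model adapted to $M$ that refines the dual graph, has $A$ as a subgraph,
and whose vertices include the image under $\tau$ of the support of $\cD$. Let
$F=-\log\|\Wr\|$.

\begin{lemma}\label{lem:wronskian}
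Let $e$ be an edge with $m(e)=r$, and let $\nu$ point into $e$ at one of its ends.
Then $\slope_\nu F=(r+1)s_0^\nu+n$.
\end{lemma}

\begin{proof}
Orient $e$ by $\nu$, choose $T$ accordingly, and put $s=s_0^\nu$. Over the interior
of $e$, a nonzero $f\in H$ is a convergent Laurent series $\sum_k a_kT^k$. At an
interior point $x$ of $e$ we have $|f|_x=\max_k|a_kT^k|_x$; call $k$
\emph{dominant} if it attains this maximum. The least and greatest dominant
exponents are the right and left derivatives of $-\log|f|$ at $x$. So all dominant
exponents lie between $s$ and $-s_0^{\bar\nu}$, and the latter is $s+r$
by~\eqref{eq:edge}.

The linear map $H\to\K^{r+1}$, $f\mapsto(a_s,\dots,a_{s+r})$, is therefore
injective, and hence bijective. We may take the $f_i$ to be the preimages of the
standard basis vectors. Then $s+i$ is the only possible dominant exponent of
$f_i$, so
\[
 f_i=T^s(T^i+h_i),\qquad |h_i|_x<|T^i|_x\quad\text{at every interior point $x$ of $e$}.
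\]
The operator $T^j\partial^{(j)}$ multiplies each monomial by an integer, so it does
not increase $|\cdot|_x$. Thus $T^{j-i}\partial^{(j)}(T^i+h_i)$ differs from
$\binom ij$ by a term of absolute value less than $1$. The matrix of the
$\binom ij$ is unitriangular, and the factors $T^{j-i}$ do not affect the
determinant. Hence $u=\det\bigl(\partial^{(j)}(T^i+h_i)\bigr)$ satisfies $|u|_x=1$.
The lemma follows, since $\Wr=u\,T^{(r+1)s+n}(\mathrm dT/T)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Since $A$ is measurable, an edge leaving $A$ is not contained in the subgraph
$\Wloc(M,\g)$, so Lemma~\ref{lem:wronskian} applies to it.
By~\eqref{eq:slopeformula}, $\tau_*\cW=(r+1)D+nK+\div(F)$. Summing the valences of
the vertices of $A$ gives $\deg(K|_A)=2g(A,\g)-2+|\out A|$. By~\eqref{eq:stokes},
the degree of $\tau_*\cW$ on $A$ is then
\[
 (r+1)\deg(D|_A)+n\bigl(2g(A,\g)-2+|\out A|\bigr)
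 -\sum_{\nu\in\out A}\bigl((r+1)s_0^\nu+n\bigr),
\]
which equals $(r+1)\,\weight(A;M,\g)$. For the last assertion, take $A=\{x\}$.
\end{proof}

\section{An example}\label{sec:example}

Let $\Gamma$ consist of two vertices $u,v$ joined by $g+1$ edges of length one,
where $g\geq2$. Let $D=(g-1)\bigl((u)+(v)\bigr)$ be its canonical divisor, of rank
$g-1$, and consider the complete linear series.

Every $f\in\Rat(D)$ has $f(u)=f(v)$, since otherwise concavity would make all
$g+1$ slopes at the lower vertex positive. So the outgoing slopes at $u$ and $v$
lie in $[0,g-1]$, and $m(u)=m(v)=g-1$. At the point $t\in(0,\frac12]$ of an edge,
the left derivative of $f$ is at most $g-1$, and the right derivative is at least
$-\lfloor(g-1)t/(1-t)\rfloor$. Both bounds are attained by a function that is
constant on the other edges. By symmetry,
\[
 m(t)=\left\lfloor\frac{g-1}{\max\{t,1-t\}}\right\rfloor .
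\]
For $g\leq k\leq2g-2$, the set $L_k$ therefore meets each edge in the interval
$\bigl[1-\frac{g-1}k,\frac{g-1}k\bigr]$. These $g-1$ nested intervals shrink from a
component of $\Wloc(D)$ to its midpoint, and each has Euler characteristic one. By
Corollary~\ref{cor:layers}, each of the $g+1$ components has weight $g-1$. The
total is $g^2-1$, in agreement with the computation by boundary slopes in
\cite[\S7.1]{AGR26}.

\end{document}
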